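\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\gl}{\mathfrak{g}}
\newcommand{\tm}{\mathfrak{t}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Noise-induced blow-up above the ground state\\ for the stochastic mass-critical NLS}
\author{Claude}
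\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for the focusing mass-critical nonlinear Schr\"odinger equation (NLS) on $\R^d$ with a conservative multiplicative noise, every $H^1$ datum with mass above that of the ground state blows up with positive probability in any prescribed time interval. The threshold is sharp, the dimension is arbitrary, and $2d+2$ Brownian motions suffice. The ingredients are a Wong--Zakai approximation for noise without spatial decay, global approximate controllability of NLS in $H^1$ by finitely many potentials, and a multiscale virial inequality that controls the quadratic variation of the energy.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Statement of the result}

We study singularities of the focusing mass-critical stochastic Schr\"odinger equation on $\R^d$, $d\ge1$. The model is
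\begin{equation}\label{eq:snls}
i\partial_t u+\Delta u+|u|^{4/d}u=u\circ\dot W,\qquad u(0)=f\in H^1(\R^d).
\end{equation}
The datum $f$ is deterministic. The noise is real and the product is Stratonovich, so the mass $\|u(t)\|_{L^2}^2$ is constant along every path.

\begin{assumption}\label{as:reg}
We have $W(t,x)=\sum_{k\ge1}B_k(t)V_k(x)$, where the $B_k$ are independent standard Brownian motions for a filtration $(\mathcal F_t)$ satisfying the usual conditions, and the $V_k$ are real $C^2$ functions with
\begin{equation}\label{eq:noise}
\sup_{x\in\R^d}\sum_k\big(|V_k(x)|^2+|\nabla V_k(x)|^2+|\nabla^2V_k(x)|^2\big)\le\Lambda^2<\infty.
\end{equation}
\end{assumption}

Some non-degeneracy is needed, since for $W=0$ there are global solutions of every mass. Let $\mathcal V$ be the smallest subset of $W^{1,\infty}(\R^d;\R)$ that contains the linear span of the $V_k$ and is closed under the following convergence: $\psi_n\to\psi$ if $\psi_ng\to\psi g$ in $H^1$ for every $g\in H^1$.

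\begin{assumption}\label{as:sat}
There is a set $\mathcal K\subset\R^d\setminus\{0\}$ such that $\cos(\xi\cdot x)$ and $\sin(\xi\cdot x)$ belong to $\mathcal V$ for all $\xi\in\mathcal K$. This set generates a dense subgroup of $\R^d$, and it is not the union of two non-empty mutually orthogonal subsets.
\end{assumption}

\begin{remark}\label{rm:examples}
Assumption~\ref{as:sat} holds in each of the following cases (see Lemma~\ref{le:examples}).
\begin{enumerate}
\item The noise has the $2d+2$ modes $\cos x_j$, $\sin x_j$, $\cos(\gamma\cdot x)$, $\sin(\gamma\cdot x)$, where $1,\gamma_1,\dots,\gamma_d$ are rationally independent.
\item The noise is non-zero and spatially homogeneous, and its covariance tends to zero at infinity.
\item The $V_k$ span a dense subspace of $H^s(\R^d;\R)$ for some $s\ge1$ with $s>d/2$.
\end{enumerate}
\end{remark}

Let $Q$ be the positive radial $H^1$ solution of $\Delta Q-Q+Q^{1+4/d}=0$, and put $M_Q=\|Q\|_{L^2}^2$. Let $\tau^*$ be the maximal existence time of the $H^1$ solution of \eqref{eq:snls}.

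\begin{thm}\label{th:main}
Let $d\ge1$, and let Assumptions~\ref{as:reg} and~\ref{as:sat} hold. If $f\in H^1(\R^d)$ and $\|f\|_{L^2}>\|Q\|_{L^2}$, then
\begin{equation}\label{eq:main}
\PP(T_1<\tau^*<T_2)>0\qquad\text{for all }0\le T_1<T_2.
\end{equation}
\end{thm}

\begin{remark}
The threshold cannot be lowered. It is well known that $\tau^*=\infty$ almost surely when $\|f\|_{L^2}<\|Q\|_{L^2}$: the energy then controls $\|\nabla u\|_{L^2}^2$ by \eqref{eq:GN}, and its mean grows at most linearly by \eqref{eq:energy}. We do not treat the case of equality, and we say nothing about the rate or the profile of the blow-up.
\end{remark}

\begin{remark}
There is no condition on the energy, the variance or the symmetry of $f$, and none on the strength of the noise. In particular, the theorem applies to data whose deterministic evolution scatters.
\end{remark}

One step of the proof is a deterministic statement that holds for more general powers. Let
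\begin{equation}\label{eq:F}
F(u)=\mu|u|^{2\sigma}u,\qquad \mu=\pm1,\qquad 0<\sigma<\tfrac{2}{(d-2)_+},\qquad \sigma\ge1\ \text{ if }d=1.
\end{equation}
A \emph{control} is a piecewise constant map $\phi$ from a bounded time interval into the linear span of the $V_k$. The controlled equation is
\begin{equation}\label{eq:control}
i\partial_tv+\Delta v+F(v)=\phi v,\qquad v(0)=f.
\end{equation}

\begin{thm}\label{th:control}
Assume \eqref{eq:noise}, \eqref{eq:F} and Assumption~\ref{as:sat}. Let $f,g\in H^1$ have the same mass, and let $T,\eps>0$. There is a control for which the solution of \eqref{eq:control} exists on $[0,T]$ and satisfies $\|v(T)-g\|_{H^1}<\eps$.
\end{thm}

\subsection{Review of the construction of the solution}

We allow any $F$ as in \eqref{eq:F}. Define exponents by
\[
r=2\sigma+2,\qquad \frac2q=d\Big(\frac12-\frac1r\Big),\qquad \theta=1-\frac2q>0.
\]
For $\iota\in\{0,1\}$ and an interval $I$, let $\X_\iota(I)=L^\infty(I;H^\iota)\cap L^q(I;W^{\iota,r})$. Fix a smooth $\chi:\R_+\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set $F_m(u)=\chi(\|u\|_{L^r}/m)F(u)$. With $S(t)=e^{it\Delta}$ and $\V^2=\sum_kV_k^2$, the truncated equation with a potential $\phi$ has the It\^o form
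\begin{equation}\label{eq:trunc}
\begin{split}
u(t)={}&S(t)f+i\int_0^tS(t-s)\big(F_m(u)-\phi u\big)\dd s\\
&-i\sum_k\int_0^tS(t-s)(V_ku)\dd B_k-\frac12\int_0^tS(t-s)(\V^2u)\dd s.
\end{split}
\end{equation}

\begin{prop}\label{pr:wp}
Let $p\in[2,\infty)$. Let $\phi$ be real and progressively measurable, with $\|\phi(t)\|_{W^{1,\infty}}\le a(t)$ for a deterministic function satisfying $\int_0^Ta\le A$. For $f\in H^1$, equation \eqref{eq:trunc} has a unique adapted solution in $L^p_\omega\X_1(0,T)$. Its paths are continuous in $H^1$, and
\begin{equation}\label{eq:apriori}
\|u\|_{L^p_\omega\X_\iota(0,T)}\lesssim_{m,p,A,T}\|f\|_{H^\iota},\qquad\iota=0,1.
\end{equation}
\end{prop}

This is standard (compare \cite{Kato,dBD03,BM,Hor}), and we recall the argument in Section~\ref{sec:prelim}. For $\phi=0$, the solutions with parameters $m<m'$ agree until their $L^r$ norm reaches $m$. Patching them gives the maximal solution on $[0,\tau^*)$. On the event $\{\tau^*<\infty\}$, the norm $\|u(t)\|_{L^r}$ is unbounded as $t\uparrow\tau^*$, and hence so is $\|\nabla u(t)\|_{L^2}$.

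\subsection{Background}

\subsubsection{Focusing mass-critical NLS}

For $\sigma=2/d$ and $\mu=1$, the energy is $E(u)=\frac12\|\nabla u\|_{L^2}^2-\frac1r\|u\|_{L^r}^r$. Weinstein \cite{Wei} proved the sharp inequality
\begin{equation}\label{eq:GN}
\frac1r\|u\|_{L^r}^r\le\frac12\Big(\frac{\|u\|_{L^2}^2}{M_Q}\Big)^{2/d}\|\nabla u\|_{L^2}^2,
\end{equation}
with equality at $Q$. Deterministic solutions of mass below $M_Q$ scatter, by a theorem of Dodson \cite{Dod}. Above $M_Q$, the virial argument gives blow-up for data of negative energy with finite variance \cite{Gla} or radial symmetry \cite{OT}. Merle and Rapha\"el \cite{MeR} analysed the blow-up for masses slightly above $M_Q$.

\subsubsection{Blow-up for stochastic NLS}

De Bouard and Debussche showed that a non-degenerate noise can force blow-up, first for additive noise \cite{dBD02} and then for conservative multiplicative noise \cite{dBD05}. The second paper is the closest to ours. It proves that, for mass-\emph{supercritical} powers, non-zero regular and localized data blow up in arbitrarily short time with positive probability. We follow its overall plan, which consists of a control problem, a support theorem and a virial argument.

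For the critical power in dimension one, blow-up with positive probability for localized data of mass above $M_Q$ was conjectured on numerical grounds by Millet, Roudenko and Yang, and with Rodriguez for spatially correlated noise \cite{MRY,MRRY}. To our knowledge, the earlier rigorous blow-up results at this power concern specially prepared data. Fan, Su and Zhang \cite{FSZ} construct log-log solutions of mass close to $M_Q$ in dimensions one and two. Su and Zhang \cite{SZ} construct minimal mass solutions whose data depend on the path of the noise. See \cite{FW,MiR} for recent related work.

Two difficulties are specific to the critical power. First, rescaling does not change the sign of the energy, so the control has to change the shape of the datum. Second, the obvious bound for the quadratic variation of $E(u(t))$ is $\int\|\nabla u\|_{L^2}^2\dd t$. The virial identity controls this integral for supercritical powers, but not for the critical one. So even very negative initial energy does not immediately give bl(ow-)up.

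\subsubsection{Wong--Zakai approximation and bilinear control}

Support theorems are deduced from Wong--Zakai approximations since the work of Stroock and Varadhan \cite{SV}. We use adapted approximations and Girsanov's theorem, as in \cite{MS}. For NLS, support theorems appear in \cite{dBD05,Zha} under decay or asymptotic flatness assumptions on the noise. In our setting $W(t,\cdot)$ and its gradient may be unbounded, and we do not use the gauge transform $e^{iW}u$.

Instead we use the idea of Fan and Xu \cite{FX}, who proved a Wong--Zakai theorem for the defocusing mass-critical equation on $\R$. They apply Duhamel's formula a second time, from the last point of the partition. This splits the approximating noise into a martingale part, a quadratic part and a small nonlinear part, which enter a stability estimate in integral form. Section~\ref{sec:WZ} adapts this scheme. Their way of identifying a limit, through uniform stability and smooth data, is also used in Section~\ref{sec:control}.

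On the control side, Duca and Nersesyan \cite{DN} showed how finitely many potentials generate arbitrary phases for NLS in small time. Beauchard and Pozzoli \cite{BP1,BP2} generated dilations and diffeomorphisms, and obtained small-time approximate controllability in $L^2$ for linear equations. This was extended to the logarithmic nonlinearity in \cite{BCP}. We use these mechanisms. What is added in Theorem~\ref{th:control} is the power nonlinearity and the $H^1$ topology, which we need in order to make the energy negative.

\subsection{Sketch of proof of the main theorem}

Besides Theorem~\ref{th:control}, we need two propositions. Both use only Assumption~\ref{as:reg}.

\begin{prop}\label{pr:support}
Let $v\in C([0,T];H^1)$ solve \eqref{eq:control} for some control. Let $u$ be the stochastic solution with the same datum and nonlinearity. Then, for every $\eps>0$,
\[
\PP\Big(\tau^*>T,\ \sup_{t\le T}\|u(t)-v(t)\|_{H^1}<\eps\Big)>0.
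\]
\end{prop}

\begin{prop}\label{pr:blowup}
Let $M>M_Q$ and $T>0$. There is a non-empty relatively open subset $\mathcal U$ of $\{g\in H^1:\|g\|_{L^2}^2=M\}$ with the following property. If $u$ solves \eqref{eq:snls}, $t_0\ge0$, and $\Omega_0=\{\tau^*>t_0,\ u(t_0)\in\mathcal U\}$ has positive probability, then
\[
\PP(\tau^*\le t_0+T\mid\Omega_0)\ge\tfrac12.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Pick $t_0\in(T_1,T_2)$ and $0<T<T_2-t_0$. Let $\mathcal U$ be given by Proposition~\ref{pr:blowup} with $M=\|f\|_{L^2}^2$. By Theorem~\ref{th:control}, some controlled solution starting from $f$ lies in $\mathcal U$ at time $t_0$. Proposition~\ref{pr:support} and mass conservation give $\PP(\Omega_0)>0$. Hence $\PP(t_0<\tau^*\le t_0+T)>0$.
\end{proof}

\subsection{Organization of the article}

Section~\ref{sec:prelim} collects standard estimates and identities. Proposition~\ref{pr:support} is proved in Section~\ref{sec:WZ}, Theorem~\ref{th:control} in Section~\ref{sec:control}, and Proposition~\ref{pr:blowup} in Section~\ref{sec:virial}. These three sections are independent of each other. The appendix contains two elementary lemmas.

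\subsection*{Notations}

We write $a\lesssim b$ for $a\le Cb$, and we do not record dependence on $d$, $\sigma$ and $\Lambda$. We abbreviate $L^p(\Omega;Y)$ to $L^p_\omega Y$. The positive and negative parts of $a$ are $a_+,a_-\ge0$. The ball of radius $s$ about $x$ is $B(x,s)$, and $C_b^\infty$ consists of the smooth functions that are bounded together with all their derivatives.

\section{Preliminaries}\label{sec:prelim}

\subsection{Strichartz estimates and Burkholder inequality}

The pair $(q,r)$ is admissible, so the Strichartz estimates \cite{Caz} give
\begin{equation}\label{eq:str}
\|S(t)f\|_{\X_\iota}\lesssim\|f\|_{H^\iota},\qquad
\Big\|\int_0^tS(t-s)g\dd s\Big\|_{\X_\iota}\lesssim\|g\|_{L^1H^\iota+L^{q'}W^{\iota,r'}}.
\end{equation}
Let $p\in[2,\infty)$. For adapted processes $g_k$, martingale differences $\mathfrak m_j$ and increasing deterministic times $s_j$, we have
\begin{align}
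\Big\|\sum_k\int_0^tS(t-s)g_k\dd B_k\Big\|_{L^p_\omega\X_\iota}&\lesssim_p\|g\|_{L^p_\omega L^2_t\ell^2_kH^\iota},\label{eq:burk}\\
\Big\|\sum_{s_j\le t}S(t-s_j)\mathfrak m_j\Big\|_{L^p_\omega\X_\iota}^2&\lesssim_p\sum_j\|\mathfrak m_j\|_{L^p_\omega H^\iota}^2.\label{eq:dburk}
\end{align}
For the $L^\infty H^\iota$ norm, one factors out $S(t)$ and uses Burkholder's inequality in $H^\iota$. For the other norm, one applies Burkholder's inequality in the $2$-smooth space $L^qW^{\iota,r}$ to the integrand $1_{\{t\ge s\}}S(t-s)g_k(s)$, or to its discrete analogue, and then uses \eqref{eq:str}. See \cite{BM,Hor}.

By \eqref{eq:noise} and the Cauchy--Schwarz inequality at each point $x$,
\begin{equation}\label{eq:mult}
\sum_k\|V_kg\|_{H^\iota}^2\lesssim\|g\|_{H^\iota}^2,\qquad \Big\|\sum_kV_kg_k\Big\|_{H^\iota}^2\lesssim\sum_k\|g_k\|_{H^\iota}^2.
\end{equation}

\subsection{Stability in integral form}

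Let $\beta=\min(1,2\sigma)$. The map $F_m:L^r\to L^{r'}$ is globally Lipschitz. The map $u\mapsto\chi(\|u\|_{L^r}/m)F'(u)$ is bounded and $\beta$-H\"older from $L^r$ to $L^{r/(2\sigma)}$. Therefore
\begin{equation}\label{eq:nl}
\|F_m(u)-F_m(v)\|_{W^{\iota,r'}}\lesssim_m\|u-v\|_{W^{\iota,r}}+\iota\min(1,\|u-v\|_{L^r})^\beta\|v\|_{W^{1,r}}.
\end{equation}
On an interval $I$, passing from $L^{q'}_t$ to $L^q_t$ gains the factor $|I|^\theta$.

\begin{proof}[Proof of Proposition~\ref{pr:wp}]
Split $[0,T]$ into intervals $I$ on which $|I|$ and $\int_Ia$ are small. By \eqref{eq:str}--\eqref{eq:nl}, the right side of \eqref{eq:trunc} preserves a ball of adapted processes in $L^p_\omega\X_1(I)$. It is a contraction for the norm of $L^p_\omega\X_0(I)$, for which this ball is complete. The same estimates give \eqref{eq:apriori}, and continuity in $H^1$ follows from \eqref{eq:trunc}.
\end{proof}

Since the solution is a limit of Picard iterates, its law for $\phi=0$ does not depend on the choice of the driving Brownian motions.

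\begin{lem}\label{le:stab}
Fix $m$, $T$ and a control $\phi$. Suppose that $u,g\in\X_1(0,T)$ satisfy
\begin{equation}\label{eq:source}
u(t)=S(t)f+i\int_0^tS(t-s)\big(F_m(u)-\phi u\big)\dd s+g(t),
\end{equation}
and that $v$ solves the same equation with $g=0$. Then, for $t\le T$,
\[
\|u-v\|_{\X_\iota(0,t)}\lesssim_{m,T,\phi}\|g\|_{\X_\iota(0,t)}+\iota\mathcal R,
\]
where $\mathcal R=\big\|\min(1,\|u-v\|_{L^r})^\beta\|v\|_{W^{1,r}}\big\|_{L^{q'}(0,T)}$.
\end{lem}

\begin{proof}
Let $a<b\le t$, with $b-a$ small in terms of $m$ and $\phi$. By \eqref{eq:str} and \eqref{eq:nl},
\[
\|u-v\|_{\X_\iota(0,b)}\le C\|u-v\|_{\X_\iota(0,a)}+\tfrac12\|u-v\|_{\X_\iota(0,b)}+\|g\|_{\X_\iota(0,t)}+C\iota\mathcal R,
\]
where the first term is absent if $a=0$. Iterate a bounded number of times.
\end{proof}

Take $g$ to be a free wave, and apply the lemma first with $\iota=0$ and then with $\iota=1$. This gives the usual continuous dependence in $H^1$ for \eqref{eq:control}.

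\subsection{It\^o identities}

Let $u$ solve \eqref{eq:snls}. Write
\[
\rho=|u|^2,\quad J=\im(\bar u\nabla u),\quad P=\int J,\quad p_k=\int J\cdot\nabla V_k,\quad I[\psi]=\int\psi\rho,
\]
where $\psi\in C_c^\infty$ is real. We put $|p|^2=\sum_kp_k^2$. On $[0,\tau^*)$, the process $I[\psi]$ is $C^1$ with $\dot I[\psi]=2\int\nabla\psi\cdot J$, and
\begin{align}
{\rm d}\dot I[\psi]&=\A[\psi]\dd t-2\sum_k\Big(\int\rho\,\nabla\psi\cdot\nabla V_k\Big){\rm d}B_k,\label{eq:virial}\\
{\rm d}P&=-\sum_k\Big(\int\rho\,\nabla V_k\Big){\rm d}B_k,\label{eq:momentum}\\
{\rm d}E&=\frac12\sum_k\Big(\int\rho|\nabla V_k|^2\Big){\rm d}t-\sum_kp_k\dd B_k.\label{eq:energy}
\end{align}
Here
\begin{equation}\label{eq:A}
\A[\psi]=4\int\nabla^2\psi(\nabla u,\nabla\bar u)-\frac4{d+2}\int\Delta\psi\,|u|^r-\int\Delta^2\psi\,\rho.
\end{equation}
These identities are standard, as is mass conservation \cite{dBD03,dBD05,BRZ}. One applies It\^o's formula to a spatial mollification of $u$, and passes to the limit using \eqref{eq:mult} and the local Strichartz bounds for $u$ and $\nabla u$. The noise terms reflect the fact that $u\mapsto e^{-isV}u$ fixes $\rho$, replaces $J$ by $J-s\rho\nabla V$, and replaces $E$ by $E-s\int J\cdot\nabla V+\frac{s^2}2\int\rho|\nabla V|^2$.

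\section{Wong--Zakai approximation -- proof of Proposition~\ref{pr:support}}\label{sec:WZ}

\subsection{Overview of the proof}

Let $\phi$ be the control of $v$. Fix $m>1+\sup_t\|v(t)\|_{L^r}$, so that $v$ also solves the truncated equation. Constants in this section may depend on $m$, $T$ and $\phi$.

For a large integer $n$, set
\[
h=T/n,\quad t_j=jh,\quad I_j=[t_j,t_{j+1}],\quad h'=h-h^2,\quad K=\lceil\log(1/h)\rceil.
\]
Let $b_{j,k}=B_k(t_j+h')-B_k(t_j)$ if this increment has modulus at most $K\sqrt h$, and let $b_{j,k}=0$ otherwise. Define
\[
Z_j=\sum_{k\le K}b_{j,k}V_k,\qquad \dot W^h=\sum_jh^{-2}Z_j1_{[t_j+h',\,t_{j+1})}.
\]
Thus $W^h$ is an adapted piecewise linear approximation of $W$, and
\[
\|Z_j\|_{W^{1,\infty}}\lesssim\eta:=K^{3/2}h^{1/2}.
\]
Let $u^h$ solve \eqref{eq:trunc} with the potential $\phi-\dot W^h$.

\begin{lem}\label{le:WZ}
We have $u^h\to v$ in $L^q_\omega\X_1(0,T)$ as $h\to0$.
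\end{lem}

\begin{proof}[Proof of Proposition~\ref{pr:support} assuming Lemma~\ref{le:WZ}]
Fix $h$ so small that the event $\sup_t\|u^h-v\|_{H^1}<\eps$ has positive probability. The potential $\phi-\dot W^h$ amounts to adding bounded adapted drifts to finitely many $B_k$. By Girsanov's theorem, the law of $u^h$ is equivalent to that of the solution of \eqref{eq:trunc} without potential. So the latter also stays within $\eps$ of $v$ with positive probability. If $\eps$ is small, its $L^r$ norm stays below $m$ on this event, and there it coincides with $u$.
\end{proof}

In the rest of the section we write $u=u^h$. We fix $\iota$, and write $\X=\X_\iota$ and $\|\cdot\|=\|\cdot\|_{H^\iota}$. On $I_j$ we decompose
\begin{equation}\label{eq:local}
u(t)=S(t-t_j)u(t_j)+\mathcal N_j(t)+e_j(t),
\end{equation}
where $\mathcal N_j(t)=i\int_{t_j}^tS(t-s)(F_m(u)-\phi u)\dd s$ and
\begin{equation}\label{eq:ej}
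e_j(t)=\int_{t_j}^tS(t-s)\Big(-i\sum_kV_ku\dd B_k-\frac12\V^2u\dd s+i\dot W^hu\dd s\Big).
\end{equation}
By \eqref{eq:str} and \eqref{eq:nl},
\begin{equation}\label{eq:Nj}
\|\mathcal N_j\|_{\X(I_j)}\lesssim h^\theta\|u\|_{L^q(I_j;W^{\iota,r})}+h\|u\|_{L^\infty(I_j;H^\iota)}.
\end{equation}
We will show that the terms $e_j$ add up to a small source in \eqref{eq:source}.

\subsection{Control of the source term}

For a small fixed $\kappa>0$, define the seminorm
\[
\begin{split}
[g]_h=h^\kappa\|g\|+\sup_{a,b,c\in[0,h]}\Big\{&\Big(\sum_k\|S(a)V_kS(b)g-1_{\{k\le K\}}V_kg\|^2\Big)^{1/2}\\
&+\Big\|\sum_{k\le K}S(a)V_kS(b)V_kS(c)g-\V^2g\Big\|\\
&+\|S(a)\V^2S(b)g-\V^2g\|\Big\}.
\end{split}
\]
By \eqref{eq:mult}, $[g]_h\lesssim\|g\|$ uniformly in $h$. Since $S$ is strongly continuous and $K\to\infty$, we have $[g]_h\to0$ for each $g$. The convergence is therefore uniform on compact sets.

\begin{lem}\label{le:step}
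We have $\|e_j\|_{L^q_\omega\X(I_j)}\lesssim\eta\|u(t_j)\|_{L^q_\omega H^\iota}$. Moreover, $e_j(t_{j+1})=\mathfrak m_j+\mathfrak r_j$, where $\mathfrak m_j$ is $\mathcal F_{t_{j+1}}$-measurable, $\E[\mathfrak m_j\mid\mathcal F_{t_j}]=0$, and
\[
\|\mathfrak m_j\|_{L^q_\omega H^\iota}\lesssim h^{1/2}\big\|[u(t_j)]_h\big\|_{L^q_\omega},\qquad
\|\mathfrak r_j\|\lesssim h[u(t_j)]_h+\eta\|\mathcal N_j\|_{\X(I_j)}.
\]
\end{lem}

\begin{proof}
On $I_j$, the equation involves only Brownian increments after time $t_j$. We may thus condition on $\mathcal F_{t_j}$, take $j=0$, and regard $g=u(0)$ as deterministic. We drop the index $j$. We write $\delta$ for any deterministic quantity bounded by a constant times a positive power of $h$. Powers of $K$ can be absorbed in $\delta$, and $\kappa$ is chosen so that $\delta\lesssim h^\kappa$ at each occurrence.

Since $\int_0^h\|\dot W^h\|_{W^{1,\infty}}\lesssim\eta$, the bound \eqref{eq:apriori} holds on $[0,h]$ uniformly in $h$. With \eqref{eq:burk} and \eqref{eq:Nj}, this gives
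\begin{equation}\label{eq:first}
\|e\|_{L^q_\omega\X(0,h)}\lesssim\eta\|g\|,\qquad \|u-S(t)g\|_{L^q_\omega\X(0,h)}\le\delta\|g\|.
\end{equation}
Now insert \eqref{eq:local} into the last term of \eqref{eq:ej}. We obtain $e(h)=e^{\rm mar}+e^{\rm qua}+e^{\rm non}$, where
\begin{align*}
e^{\rm mar}&=-i\sum_k\int_0^hS(h-s)V_ku\dd B_k+\frac i{h^2}\int_{h'}^hS(h-s)ZS(s)g\dd s,\\
e^{\rm qua}&=-\frac12\int_0^hS(h-s)\V^2u\dd s+\frac i{h^2}\int_{h'}^hS(h-s)Ze(s)\dd s,\\
e^{\rm non}&=\frac i{h^2}\int_{h'}^hS(h-s)Z\mathcal N(s)\dd s.
\end{align*}
Clearly $\|e^{\rm non}\|\lesssim\eta\|\mathcal N\|_\X$.

\emph{The martingale part.} The $b_k$ are independent and symmetric, so $\E e^{\rm mar}=0$. By Burkholder's inequality and \eqref{eq:first}, the two terms of $e^{\rm mar}$ equal
\[
-i\sum_{k\le K}B_k(h)V_kg\qquad\text{and}\qquad i\sum_{k\le K}b_kV_kg,
\]
up to errors of size $O(h^{1/2}[g]_h)$ in $L^q_\omega H^\iota$. Also $\|b_k-B_k(h)\|_{L^q_\omega}\le\delta h^{1/2}$. Hence
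\[
\|e^{\rm mar}\|_{L^q_\omega H^\iota}\lesssim h^{1/2}[g]_h.
\]

\emph{The quadratic part.} By \eqref{eq:first}, $\|e^{\rm qua}\|_{L^q_\omega H^\iota}\lesssim\eta^2\|g\|\le\delta h^{1/2}\|g\|$. We need a better bound for its mean. For $s\in[h',h]$, \eqref{eq:first} gives
\[
e(s)=-i\sum_k\int_0^sS(s-s')V_kS(s')g\dd B_k(s')+\frac i{h^2}\int_{h'}^sS(s-s')ZS(s')g\dd s',
\]
up to an error of size $\delta\eta\|g\|$ in $L^2_\omega H^\iota$. This error contributes at most $\delta h\|g\|$ to $\E e^{\rm qua}$. Put $a=\E b_k^2=h(1+O(\delta))$. For deterministic $\psi$ and $s\ge h'$,
\[
\E[b_kb_l]=a1_{\{k=l\}},\qquad \E\Big[b_k\int_0^s\psi\dd B_l\Big]=1_{\{k=l\}}\frac a{h'}\int_0^{h'}\psi.
\]
So the two terms of $e(s)$ contribute $a$ and $-a/2$, respectively, times an average of the vectors $\sum_{k\le K}S(h-s)V_kS(s-s')V_kS(s')g$. By the definition of $[g]_h$,
\[
\E e^{\rm qua}=\Big(-\frac h2+a-\frac a2\Big)\V^2g+O(h[g]_h)=O(h[g]_h).
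\]
The lemma follows with $\mathfrak m=e^{\rm mar}+e^{\rm qua}-\E e^{\rm qua}$ and $\mathfrak r=\E e^{\rm qua}+e^{\rm non}$.
\end{proof}

\subsection{Proof of Lemma~\ref{le:WZ}}

The process $u$ satisfies \eqref{eq:source} with
\[
g(t)=\sum_{j<l}S(t-t_{j+1})(\mathfrak m_j+\mathfrak r_j)+e_l(t),\qquad t\in I_l.
\]
We estimate the $\mathfrak m_j$ by \eqref{eq:dburk}, and the $\mathfrak r_j$ by \eqref{eq:str} and the triangle inequality. By \eqref{eq:Nj} and H\"older's inequality in $j$,
\[
\sum_{j<l}\|\mathcal N_j\|_{\X(I_j)}\lesssim h^{-1/q}\|u\|_{\X(0,t_l)}.
\]
The function equal to $e_j$ on each $I_j$ has $\X$ norm at most $C(\sum_j\|e_j\|_{\X(I_j)}^q)^{1/q}$. Lemma~\ref{le:step} therefore gives
\[
\|g\|_{L^q_\omega\X(0,t_l)}^2\lesssim\sum_{j<l}h\big\|[u(t_j)]_h\big\|_{L^q_\omega}^2+(\eta h^{-1/q})^2\|u\|_{L^q_\omega\X(0,t_l)}^2.
\]
Here $\eta h^{-1/q}\to0$, because $q>2$. Since $v([0,T])$ is compact, we have $[u(t_j)]_h\le C\|(u-v)(t_j)\|+o(1)$, with $o(1)$ deterministic and uniform in $j$.

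The numbers $y_l=\|u-v\|_{L^q_\omega\X(0,t_l)}^2$ are finite by Proposition~\ref{pr:wp}. By Lemma~\ref{le:stab},
\[
y_l\le C\sum_{j<l}hy_j+o(1)y_l+o(1)+C\iota\|\mathcal R\|_{L^q_\omega}^2.
\]
For $\iota=0$, the discrete Gronwall lemma gives $u\to v$ in $L^q_\omega\X_0(0,T)$. Then $\mathcal R\to0$ in $L^q_\omega$ by dominated convergence. The same argument with $\iota=1$ finishes the proof.\qed

\section{Approximate controllability -- proof of Theorem~\ref{th:control}}\label{sec:control}

\subsection{Overview of the proof}

For $f,g\in H^1$, let $\tm(f,g)$ be the infimum of those $T$ such that $g$ lies in the $H^1$ closure of the states that \eqref{eq:control} reaches from $f$ in time at most $T$. This function is lower semicontinuous in $g$. By continuous dependence, it satisfies the triangle inequality.

Call a bounded complex-linear operator $A$ on $H^1$ \emph{realizable} if $\tm(f,Af)=0$ for all $f$. Products and strong limits of realizable operators are realizable. Let
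\[
\gl=\{A\in\mathcal L(H^1):\ e^{sA}\text{ is realizable for every }s\in\R\}.
\]
The Lie product formulas for sums and commutators converge in norm, so $\gl$ is a real Lie algebra. It is closed under strong limits of sequences, by uniform boundedness and the exponential series. By mass conservation, its elements are skew-symmetric for the $L^2$ inner product.

We will realize phases, then dilations, and then the linear group $S$. These put all skew-symmetric operators of finite rank in $\gl$.

\subsection{A uniform estimate for short times}

For $\lambda\in(0,\infty)^d$, let $D_\lambda f(x)=(\lambda_1\cdots\lambda_d)^{-1/2}f(x_1/\lambda_1,\dots,x_d/\lambda_d)$. For small $\tau>0$, consider a constant control $\phi_\tau$ and operators
\[
A_\tau(s)=e^{i\Phi_\tau(s,\cdot)}D_{\lambda(\tau)},\qquad 0\le s\le1,
\]
where $\Phi_\tau\in C_b^\infty$ is real and $\lambda_1(\tau)\cdots\lambda_d(\tau)=1$. They are isometries of every $L^p$, and they commute with $F$. The substitution $v(\tau s)=A_\tau(s)z(s)$ turns \eqref{eq:control} into
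\begin{equation}\label{eq:z}
\partial_sz=L_\tau(s)z+i\tau F(z),
\end{equation}
with a linear differential operator $L_\tau(s)$.

\begin{lem}\label{le:short}
Suppose that, uniformly in $\tau$ and $s$,
\[
\|\phi_\tau\|_{L^\infty}\lesssim\tau^{-1},\qquad \|[\nabla,L_\tau(s)]y\|_{L^2}\lesssim\|y\|_{H^1}.
\]
Then the propagators of $L_\tau$ on $[0,1]$ are uniformly bounded on $H^1$. Suppose also that $A_\tau(0)$ and $A_\tau(1)^{-1}$ are realizable, and that the propagators from $0$ to $1$ converge strongly on $H^1$ as $\tau\to0$. Then their limit is realizable.
\end{lem}

\begin{proof}
The equation $i\partial_tv+\Delta v=\phi_\tau v$ satisfies \eqref{eq:str} with $\iota=0$ on $[0,\tau]$, uniformly in $\tau$. Transfer this estimate by $A_\tau$, and apply it to a solution of $\partial_sy=L_\tau y+g_1+g_2$ and to its gradient. The commutator is absorbed by Gronwall's lemma. We obtain, on $[0,1]$,
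\[
\|y\|_{L^\infty H^1}+\tau^{1/q}\|y\|_{L^qW^{1,r}}\lesssim\|y(0)\|_{H^1}+\|g_1\|_{L^1H^1}+\tau^{-1/q}\|g_2\|_{L^{q'}W^{1,r'}}.
\]
This proves the first claim. For $g_2=i\tau F(z)$, the last term is at most
\[
C\tau^\theta\|z\|_{L^\infty H^1}^{2\sigma}\cdot\tau^{1/q}\|z\|_{L^qW^{1,r}}.
\]
Fix $z(0)=f$. A continuity argument shows that, for small $\tau$, the solution of \eqref{eq:z} exists on $[0,1]$ and differs from the linear solution by $O(\tau^\theta)$ in $H^1$. Since $\tm(f,z(1))\le\tau$, the second claim follows.
\end{proof}

In most applications below, the coefficients of $L_\tau$ converge in $C_b^\infty$ to those of an operator whose evolution preserves the Schwartz class. The propagators then converge strongly. For Schwartz data this follows from Duhamel's formula, and the uniform bound extends it to $H^1$.

\subsection{Phases, dilations and the linear flow}

\begin{lem}\label{le:phase}
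For all $\xi\in\R^d$, we have $i\cos(\xi\cdot x),\,i\sin(\xi\cdot x)\in\gl$. Also $i\psi\in\gl$ for every real $\psi\in C_c^\infty$.
\end{lem}

\begin{proof}
This is the saturation method of \cite{DN}. For $\psi$ in the span of the $V_k$, take $A_\tau=1$ and $\phi_\tau=-\psi/\tau$. Then $L_\tau=i\tau\Delta+i\psi$, and the Dyson series shows that $e^{L_\tau}\to e^{i\psi}$ strongly on $H^1$. By Lemma~\ref{le:short}, $i\psi\in\gl$. Hence $i\mathcal V\subset\gl$.

Next let $\psi\in C_b^\infty$ be real with $i\psi\in\gl$. Take $\phi_\tau=0$ and $A_\tau=e^{i\psi/\sqrt\tau}$. Then $L_\tau=i(\sqrt\tau\nabla+i\nabla\psi)^2$, and Lemma~\ref{le:short} shows that
\begin{equation}\label{eq:sat}
e^{-i|\nabla\psi|^2}\text{ is realizable.}
\end{equation}

Let $\Gamma$ be the set of $\xi$ for which $i\cos(\xi\cdot x)$ and $i\sin(\xi\cdot x)$ lie in $\gl$. It is closed and symmetric, and it contains $\mathcal K$. Apply \eqref{eq:sat} to the real and imaginary parts of $ce^{i\xi\cdot x}$, with $\xi\in\mathcal K$ and $c\in\C$, and multiply the results. This realizes every constant phase, so $0\in\Gamma$. Now do the same for $\Psi=e^{i\xi\cdot x}+ce^{i\xi'\cdot x}$, with $\xi,\xi'\in\Gamma$. We have
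\[
|\nabla\Psi|^2=|\xi|^2+|c|^2|\xi'|^2+2(\xi\cdot\xi')\re\big(ce^{i(\xi'-\xi)\cdot x}\big).
\]
It follows that
\begin{equation}\label{eq:add}
\xi,\xi'\in\Gamma,\quad \xi\cdot\xi'\ne0\quad\Longrightarrow\quad\xi\pm\xi'\in\Gamma.
\end{equation}
In particular, $\Z\xi\subset\Gamma$ for $\xi\in\Gamma$.

Let $\Gamma_0\subset\Gamma$ be a subgroup, and let $\xi\in\Gamma$ satisfy $a\cdot\xi\ne0$ for some $a\in\Gamma_0$. Take $b\in\Gamma_0$ and an integer $n\ne0$. For a large integer $j$, \eqref{eq:add} gives first $(b+ja)+n\xi\in\Gamma$, and then $(b+ja+n\xi)-ja\in\Gamma$. So $\Gamma_0+\Z\xi\subset\Gamma$. By Assumption~\ref{as:sat}, the graph on $\mathcal K$ that joins non-orthogonal vectors is connected. By induction, $\Gamma$ contains the group generated by $\mathcal K$, and so $\Gamma=\R^d$.

The last claim follows by approximating the Fourier integral of $\psi$ by Riemann sums.
\end{proof}

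\begin{lem}\label{le:dil}
Every $D_\lambda$ is realizable.
\end{lem}

\begin{proof}
Let $\psi\in C_c^\infty$ be real, with $\sup_x|\nabla^2\psi|<\frac12$. The maps $x\mapsto x+2s\nabla\psi(x)$ are diffeomorphisms for $s\in[0,1]$. So the problem
\[
\partial_s\Phi+|\nabla\Phi|^2=0,\qquad\Phi(0)=\psi,
\]
has a smooth solution on $[0,1]$, compactly supported in $x$. With $\phi_\tau=0$ and $A_\tau(s)=e^{i\Phi(s)/\tau}$, we find
\[
L_\tau=i\tau\Delta-2\nabla\Phi\cdot\nabla-\Delta\Phi.
\]
By Lemmas~\ref{le:short} and~\ref{le:phase}, the operator $T_\psi$ defined by
\[
(T_\psi f)(x+2\nabla\psi(x))=\det\big({\rm Id}+2\nabla^2\psi(x)\big)^{-1/2}f(x)
\]
is realizable.

If $\lambda$ is close to $(1,\dots,1)$, we can choose $\psi=\frac14\sum_j(\lambda_j-1)x_j^2$ near the origin. Put $\psi_n=n^2\psi(\cdot/n)$. The operators $T_{\psi_n}$ are uniformly bounded on $H^1$. For compactly supported $f$, we have $T_{\psi_n}f=D_\lambda f$ when $n$ is large. Thus $D_\lambda$ is realizable, and products of such operators give all $\lambda$.
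\end{proof}

\begin{lem}\label{le:flow}
The operator $S(t)$ is realizable for every $t\in\R$.
\end{lem}

\begin{proof}
\emph{The case $t>0$, $d\ge2$.} Take $\phi_\tau=0$ and $A_\tau=D_\lambda$, with $\lambda=(\sqrt{\tau/t},\sqrt{t/\tau},1,\dots,1)$. Then
\[
L_\tau=i\tau\sum_j\lambda_j^{-2}\partial_j^2\longrightarrow it\partial_1^2.
\]
So $e^{it\partial_1^2}$ is realizable. The same holds in each coordinate, and we take the product.

\emph{The case $t>0$, $d=1$.} Here we cancel the nonlinearity by phases. Since $\sigma\ge1$, the map $F$ is Lipschitz on bounded subsets of the algebra $H^1(\R)$. Let $\Psi_h$ be the uncontrolled flow of \eqref{eq:control}. Let $\Theta_hg=e^{-ih\mu|g|^{2\sigma}}g$, which is the flow of $\dot g=-iF(g)$.

The function $|g|^{2\sigma}$ is a limit in $H^1$ of test functions, so $i|g|^{2\sigma}\in\gl$ and $\tm(g,\Theta_hg)=0$. On bounded sets, $\Theta_h\Psi_h$ has Lipschitz constant at most $1+Ch$. Uniformly on compact sets,
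\[
\Theta_h\Psi_hg=S(h)g+ihF(g)-ihF(g)+o(h).
\]
Summing these errors along the compact curve $S([0,t])f$ gives $(\Theta_{t/n}\Psi_{t/n})^nf\to S(t)f$. Thus $\tm(f,S(t)f)\le t$ for all $f$ and $t$. Since $S(t)=D_\lambda^{-1}S(\lambda^2t)D_\lambda$, Lemma~\ref{le:dil} improves this bound to $\lambda^2t$. Let $\lambda\to0$.

\emph{Negative times.} We use recurrence in a confining potential. Fix $f\in H^1$. Choose $R_j\ge2^j$ with $\int_{|x|>R_j}|f|^2\le2^{-j}$, and put
\[
U_n=\sum_{j=1}^n\big(1-\chi(|x|/R_j)\big),\qquad U=\lim_nU_n.
\]
Then $U(x)\to\infty$ as $|x|\to\infty$, $\int U|f|^2<\infty$, and $\sup_n\|\nabla U_n\|_{L^\infty}<\infty$. For a smooth potential $Y\ge0$ with bounded gradient, the group $S_Y(t)=e^{it(\Delta-Y)}$ satisfies
\begin{equation}\label{eq:SY}
\nabla S_Y(t)f=S_Y(t)\nabla f-i\int_0^tS_Y(t-s)(\nabla Y)S_Y(s)f\dd s.
\end{equation}
We have $S_{\eps U_n}\to S_{\eps U}$ as $n\to\infty$, and $S_{\eps U}\to S$ as $\eps\to0$. Both limits hold strongly on $L^2$, because the generators converge on the common core $C_c^\infty$. By \eqref{eq:SY}, they also hold strongly on $H^1$.

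For $t\ge0$, the operator $S_{\eps U_n}(t)$ is realizable, by the previous cases, Lemma~\ref{le:phase} and Trotter's formula in $H^1$. Hence so is $S_{\eps U}(t)$. The operator $-\Delta+\eps U$ has discrete spectrum, and $f$ lies in its form domain. Expand $f$ in eigenfunctions. Dirichlet's approximation theorem gives $s_n\to\infty$ such that
\[
S_{\eps U}(s_n-t)f\to S_{\eps U}(-t)f
\]
in the form norm, and hence in $H^1$. Thus $\tm(f,S_{\eps U}(-t)f)=0$. Let $\eps\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:control}}

Let $U_{\xi,y}f(x)=e^{i\xi\cdot x}f(x-y)$. These operators and their $L^2$ adjoints are strongly continuous on $H^1$ in $(\xi,y)$, with norms $O(1+|\xi|)$.

By Lemma~\ref{le:phase}, the complex Lie algebra $\gl+i\gl$ contains every $U_{\xi,0}$. By Lemma~\ref{le:flow}, it is invariant under conjugation by $S(t)$. We have
\[
S(\tfrac12)U_{y,0}S(-\tfrac12)=e^{-i|y|^2/2}U_{y,y},\qquad [U_{\xi-y,0},U_{y,y}]=\big(1-e^{-i(\xi-y)\cdot y}\big)U_{\xi,y}.
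\]
So $U_{\xi,y}\in\gl+i\gl$ for a dense set of $(\xi,y)$. Taking skew-symmetric parts and then strong limits, we get
\[
cU_{\xi,y}-\bar c\,U_{\xi,y}^*\in\gl\qquad\text{for all }c\in\C\text{ and }\xi,y\in\R^d.
\]
An operator $A$ whose kernel is a Schwartz function can be written as $\iint a(\xi,y)U_{\xi,y}\dd\xi\dd y$, with $a$ a Schwartz function. Riemann sums converge strongly on $H^1$, so $A-A^*\in\gl$. By density, the same is true for $A=\langle\cdot,g_1\rangle_{L^2}\,g_2$ with $g_1,g_2\in H^1$.

Now let $f,g$ have equal mass, and let $Y$ be their complex span. We have shown that every skew-Hermitian operator on $Y$, extended by zero on the $L^2$-orthogonal complement, belongs to $\gl$. The exponentials of these operators act transitively on the spheres of $Y$. Therefore
\begin{equation}\label{eq:zero}
\tm(f,g)=0\qquad\text{whenever }\|f\|_{L^2}=\|g\|_{L^2}.
\end{equation}

It remains to arrive exactly at time $T$. Choose $\delta>0$ and a neighbourhood $\mathcal O$ of $g$ such that uncontrolled solutions starting in $\mathcal O$ stay within $\eps$ of $g$ for time $\delta$. By \eqref{eq:zero}, we can enter $\mathcal O$ before time $T$. As long as more than $\delta$ remains, wait for time $\delta/2$, and then use \eqref{eq:zero} to return to $\mathcal O$ in time less than $\delta/2$. After finitely many steps at most $\delta$ remains, and we wait until $T$.\qed

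\section{A multiscale virial argument -- proof of Proposition~\ref{pr:blowup}}\label{sec:virial}

\subsection{Overview of the proof}

The elements of $\mathcal U$ will consist of a small core of mass just above $M_Q$ and a widely spread remainder. Because the total momentum stays bounded, the quadratic variation of the energy is controlled by the kinetic energy weighted by the squared distance to the core. We produce this weighted quantity by adding localized virial identities, as in \cite{OT}, over all dyadic scales. At each scale we maximize over the centre. A maximum is convex, so the motion of the centres contributes with a favourable sign and need not be estimated.

We use a small $\alpha>0$ depending only on $d$, and a large $R\ge16$ depending on $d$ and $M$. Constants $c_d,C_d$ depend only on $d$, and not on $\alpha$ or $R$. Constants $c,C$ may also depend on $M,\Lambda,\alpha,R$.

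\emph{Large scales.} Fix $\vartheta\in C_c^\infty((-1,1)^d)$ with $\vartheta\ge0$, $\vartheta=1$ on $B(0,\frac14)$ and $\sum_{n\in\Z^d}\vartheta(\cdot-n)=1$. Let $\mathcal E$ be the family of functions
\[
\vartheta_n(x)=\vartheta(x/R-n)\quad(n\in\Z^d),\qquad R^{-1}x_j\vartheta_0(x)\quad(1\le j\le d).
\]
They have boundedly overlapping supports, and each of them is affine on $B(0,R/4)$. We say that $u$ is \emph{$\alpha$-admissible} if $\|u\|_{L^2}^2=M$ and
\begin{equation}\label{eq:adm}
I[\vartheta_0]<M_Q+\alpha,\qquad\sup_{\psi\in\mathcal E\setminus\{\vartheta_0\}}|I[\psi]|<3^{-d}\alpha.
\end{equation}
In this case we put $\rho_1=\vartheta_0\rho$. The density $\rho-\rho_1$ then has mass at most $\alpha$ in every ball of radius $2$.

\emph{Small scales.} Let $\zeta(x)=\zeta_0(|x|^2)$, where $\zeta_0$ is the convolution of $(1-s)_+$ with an even smooth probability density supported in $[-\frac12,\frac12]$. Then $\zeta$ is radially non-increasing and supported in $B(0,2)$, and $\zeta=1-|x|^2$ on $B(0,\frac12)$. Since $\zeta_0$ is convex and $\zeta_0'\ge-1$, we have $\nabla^2\zeta\ge-2\,{\rm Id}$.

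Below, $\ell$ ranges over $\{1,\frac12,\frac14,\dots\}$, and $\zeta_{\ell,z}=\zeta((\cdot-z)/\ell)$. Fix $0<\kappa\le\frac16$ with
\begin{equation}\label{eq:kappa}
(1-9\kappa^2)(M_Q-\alpha/2)\ge M_Q-\alpha,
\end{equation}
and choose a finite $\kappa\ell$-net $\mathcal Z_\ell$ in the cube $[-R,R]^d$. Let $\Gamma_\ell:\R^{\mathcal Z_\ell}\to\R$ be the convolution of
\[
(s_z)\mapsto\max\Big\{M_Q-2\alpha,\ \max_zs_z\Big\}
\]
with a smooth probability density supported in $(-\alpha,\alpha)^{\mathcal Z_\ell}$. It is smooth and convex. Our functional is
\begin{equation}\label{eq:G}
G(u)=\sum_\ell\ell^4\,\Gamma_\ell\big((I[\zeta_{\ell,z}])_{z\in\mathcal Z_\ell}\big),\qquad 0\le G\le3M.
\end{equation}
Let $\pi_{\ell,z}$ be the partial derivatives of $\Gamma_\ell$ at the point appearing in \eqref{eq:G}. They are non-negative, and $\sum_z\pi_{\ell,z}\le1$.

We call a pair $(\ell,z)$ \emph{active} if $I[\zeta_{\ell,z}]\ge M_Q-3\alpha$. We call a scale $\ell$ \emph{full} if $I[\zeta_{\ell,z}]>M_Q-\alpha$ for some $z\in\mathcal Z_\ell$. By construction,
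\begin{equation}\label{eq:pi}
\pi_{\ell,z}=0\ \text{ unless $(\ell,z)$ is active},\qquad\sum_z\pi_{\ell,z}=1\ \text{ if $\ell$ is full}.
\end{equation}
On a bounded subset of $H^1$, Sobolev's inequality shows that only finitely many scales have active pairs. The other terms of \eqref{eq:G} are constant there.

\subsection{The main inequality}

Recall \eqref{eq:A}, and define $\mathcal D(u)=\sum_\ell\ell^4\sum_z\pi_{\ell,z}\A[\zeta_{\ell,z}]$.

\begin{lem}\label{le:key}
If $\alpha$ is small enough, every $\alpha$-admissible $u\in H^1$ satisfies
\begin{equation}\label{eq:key}
\mathcal D(u)\ge16E_-+c_dR^2\sum_{\psi\in\mathcal E}|\A[\psi]|+c|p|^2-C\big(1+E_++|P|^2\big).
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: the size of the core.} Let $\lambda\le1$ be the largest scale that is not full. Suppose that a ball of radius $\kappa\lambda$ has mass above $M_Q-\alpha/2$. It must meet the support of $\rho_1$, so it lies in $B(z,3\kappa\lambda)$ for some $z\in\mathcal Z_\lambda$. By \eqref{eq:kappa}, $\lambda$ would then be full. So there is no such ball, and Lemma~\ref{le:locGN} gives
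\begin{equation}\label{eq:lambda}
\lambda^2\|\nabla u\|_{L^2}^2\le C(1+E_+).
\end{equation}
If there is no active pair, then $\mathcal D=0$ and $\lambda=1$. In that case \eqref{eq:key} follows from \eqref{eq:lambda}, because the first three terms on its right side are at most $C(1+\|\nabla u\|_{L^2}^2)$. From now on, let $(\ell_*,z_*)$ be an active pair of smallest scale.

\emph{Step 2: the centres are nested.} Let $(\ell,z)$ be active. Then $\int\zeta_{\ell,z}\rho_1\ge M_Q-4\alpha$, so $\int(1-\zeta_{\ell,z})\rho_1\le5\alpha$ by \eqref{eq:adm}. Hence
\begin{equation}\label{eq:tail}
\int_{|x-z|\ge\ell/16}\rho_1\le1280\,\alpha.
\end{equation}
For small $\alpha$, the balls $B(z,\ell/16)$ and $B(z_*,\ell_*/16)$ must therefore intersect. Thus
\begin{equation}\label{eq:nest}
|z-z_*|\le\ell/8\qquad\text{for every active }(\ell,z).
\end{equation}
Also, by \eqref{eq:adm} and \eqref{eq:tail},
\[
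|z_*|\int\rho_1\le\Big|\int x\rho_1\Big|+\int|x-z_*|\rho_1\le C_d\alpha R+\int\rho_1.
\]
Since $R\ge16$, this gives $|z_*|\le R/8$ for small $\alpha$.

\emph{Step 3: the nonlinear term outside the core.} Put
\[
w(x)=\min(1,|x-z_*|),\qquad \mathcal Y=\int w^2|\nabla u|^2,\qquad \mathcal O=\{|x-z_*|\ge\ell_*/4\}.
\]
Cover $\mathcal O$ by balls $B(y,w(y)/4)$, with $y\in\mathcal O$, of overlap at most $C_d$. On each of them $w$ is comparable to the radius. Each is disjoint from $B(z_*,\ell_*/16)$, and so has mass at most $1281\alpha$. On a ball $B$ of radius $s$, the Gagliardo--Nirenberg inequality reads
\[
\int_B|u|^r\le C_d\Big(\int_B\rho\Big)^{2/d}\int_B\big(|\nabla u|^2+s^{-2}\rho\big).
\]
Multiplying by $s^2$ and summing over the cover, we get
\begin{equation}\label{eq:pot}
\int_{\mathcal O}w^2|u|^r\le C_d\alpha^{2/d}(\mathcal Y+M).
\end{equation}

\emph{Step 4: summing over scales.} The matrix $\nabla^2\zeta+2\,{\rm Id}$ is bounded and non-negative. It vanishes on $B(0,\frac12)$ and equals $2\,{\rm Id}$ outside $B(0,2)$. The constant Hessian $-2\,{\rm Id}$ contributes $-16E$ to \eqref{eq:A}. So \eqref{eq:nest} gives, for every active pair,
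\begin{equation}\label{eq:one}
\begin{split}
\ell^2\A[\zeta_{\ell,z}]\ge{}&-16E+8\int_{|x-z_*|\ge3\ell}|\nabla u|^2\\
&-C_d\int_{|x-z_*|\ge\ell/4}|u|^r-C_d\ell^{-2}\int_{\ell/4\le|x-z_*|\le3\ell}\rho.
\end{split}
\end{equation}
Multiply by $\ell^2\pi_{\ell,z}$ and sum, using \eqref{eq:pi}. We treat the four terms in turn.

If $\lambda<1$, then $1\le\sum\ell^2\pi_{\ell,z}\le\frac43$. If $\lambda=1$, then $E_-\le C(1+E_+)$ by \eqref{eq:GN} and \eqref{eq:lambda}. In both cases, the first term contributes at least $16E_--C(1+E_+)$.

All scales above $\lambda$ are full. Considering the largest dyadic $\ell\le w(x)/3$, we see that
\[
\sum_{\ell>\lambda}\ell^21_{\{|x-z_*|\ge3\ell\}}\ge\frac{w(x)^2}{36}-\lambda^2.
\]
By \eqref{eq:lambda}, the second term contributes at least $\frac29\mathcal Y-C(1+E_+)$.

For the third term we use \eqref{eq:pot} and the bound $\sum_{\ell\ge\ell_*}\ell^21_{\{|x-z_*|\ge\ell/4\}}\le C_dw^21_{\mathcal O}$. The fourth term contributes at least $-C_dM$, because the annuli have bounded overlap. We now fix $\alpha$ so small that the third term costs at most $\mathcal Y/45+C$. Then
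\begin{equation}\label{eq:DY}
\mathcal D\ge16E_-+\tfrac15\mathcal Y-C(1+E_+).
\end{equation}

\emph{Step 5: conclusion.} The Hessians of the functions in $\mathcal E$ are supported in $\{|x|\ge R/4\}$. This set lies in $\mathcal O$, and $w=1$ on it. By \eqref{eq:pot},
\[
\sum_{\psi\in\mathcal E}|\A[\psi]|\le C_dR^{-2}(\mathcal Y+M).
\]
Next, write
\[
p_k=P\cdot\nabla V_k(z_*)+\int J\cdot\big(\nabla V_k(x)-\nabla V_k(z_*)\big)\dd x.
\]
By \eqref{eq:noise}, the difference in the integral has $\ell^2_k$ norm at most $2\Lambda w(x)$. Hence
\[
|p|\le\Lambda|P|+2\Lambda M^{1/2}\mathcal Y^{1/2}.
\]
These two bounds and \eqref{eq:DY} give \eqref{eq:key}.
\end{proof}

\subsection{Deriving the blow-up}

Let $\alpha'=3^{-d}\alpha/2$. With $c_d$ from \eqref{eq:key}, fix $R\ge16$ such that
\begin{equation}\label{eq:R}
\frac{4M}{c_dR^2}\le\frac{\alpha'}4.
\end{equation}
It suffices to prove Proposition~\ref{pr:blowup} for small $T\le1$. For a large $L$, to be chosen after $T$, let
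\[
\mathcal U=\big\{u\in H^1:\ u\text{ is $\tfrac\alpha2$-admissible},\ \|J\|_{L^1}<1,\ E<-L\big\}.
\]
This set is relatively open in the mass sphere.

To see that it is non-empty, approximate $(1+\eps)Q$ by a real $g\in C_c^\infty$ with $E(g)<0$ and $\|g\|_{L^2}^2<\min(M,M_Q+\alpha/2)$. Choose a real $\tilde g\in C_c^\infty$ of mass $M-\|g\|_{L^2}^2$, supported outside $[-R,R]^d$ and sufficiently small in $L^\infty$. For small $s$, the real function $s^{-d/2}g(\cdot/s)+\tilde g$ is $\frac\alpha2$-admissible and has energy $s^{-2}E(g)+E(\tilde g)$. So it belongs to $\mathcal U$ when $s$ is small enough.

We now work under $\PP(\,\cdot\mid\Omega_0)$, and shift $t_0$ to $0$. For $N\ge1$, define
\begin{align*}
\tau_N&=\inf\{t\ge0:\|\nabla u(t)\|_{L^2}\ge N\},\\
\tau&=T\wedge\tau_N\wedge\inf\Big\{t\ge0:\sup_{\psi\in\mathcal E}\big|I[\psi](t)-I[\psi](0)\big|\ge\alpha'\Big\}.
\end{align*}
Then $\tau<\tau^*$, and $u(t)$ is $\alpha$-admissible for $t\le\tau$. The constants below do not depend on $N$, $L$ or $T$.

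On $[0,\tau]$, the process $G(u(t))$ is $C^1$, with $\dot G=\sum\ell^4\pi_{\ell,z}\dot I[\zeta_{\ell,z}]$. The weights $\pi_{\ell,z}$ are also $C^1$ in time. Their derivatives contribute the Hessian of $\Gamma_\ell$ evaluated on the vector $(\dot I[\zeta_{\ell,z}])_z$, which is non-negative. So \eqref{eq:virial} gives
\begin{equation}\label{eq:Gdot}
\dot G(t)\ge\dot G(0)+\int_0^t\mathcal D(u)\dd s+\mathcal M(t).
\end{equation}
Since $\sum_\ell\ell^4\|\nabla\zeta_{\ell,z}\|_{L^\infty}\le C$, the martingale $\mathcal M$ has quadratic variation at most $Ct$. The same bound holds for $P$, by \eqref{eq:momentum}, and for the martingale part of the $\ell^2(\mathcal E)$-valued process $(\dot I[\psi])_{\psi\in\mathcal E}$. By Doob's inequality, with probability at least $\frac34$ these three martingales are bounded by $C$ on $[0,\tau]$. Also $|\dot G(0)|$, $|P(0)|$ and $\sup_{\psi\in\mathcal E}|\dot I[\psi](0)|$ are at most $C$, because $\|J(0)\|_{L^1}<1$.

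The martingale in \eqref{eq:energy} has quadratic variation $y(t)=\int_0^t|p|^2\dd s$. By the exponential martingale inequality, with probability at least $1-e^{-2}>\frac34$ it stays below $1+y(t)$ on $[0,\tau]$.

We restrict to the intersection of these two events, which has probability at least $\frac12$. For large $L$ we have $E(t)\le-L/2+y(t)$ there. Thus $E_+\le y$ and $E_-\ge L/2-y$. As $y$ is increasing, Lemma~\ref{le:key} and \eqref{eq:Gdot} give
\[
\dot G(t)\ge-C+8Lt+c_dR^2\int_0^t\sum_{\psi\in\mathcal E}|\A[\psi]|\dd s+(c-Ct)\,y(t),\qquad t\le\tau.
\]
Take $T$ so small that $CT\le\min(c,M)$. Then the last term is non-negative. Integrating, and using $0\le G\le3M$, we obtain
\begin{equation}\label{eq:final}
4L\tau^2+c_dR^2\int_0^\tau\!\!\int_0^t\sum_{\psi\in\mathcal E}|\A[\psi]|\dd s\dd t\le4M.
\end{equation}
If $L>M/T^2$, this forces $\tau<T$. Moreover, \eqref{eq:virial}, \eqref{eq:final} and \eqref{eq:R} show that
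\[
\sup_{\psi\in\mathcal E}\big|I[\psi](\tau)-I[\psi](0)\big|\le CT+\frac{\alpha'}4<\alpha',
\]
provided $T$ is small. The only remaining possibility is $\tau=\tau_N<T$.

We have proved that $\PP(\tau_N\le T\mid\Omega_0)\ge\frac12$ for every $N$. Since $\tau_N\uparrow\tau^*$, Proposition~\ref{pr:blowup} follows.\qed

\appendix

\section{Two auxiliary lemmas}

The first lemma is a familiar local form of \eqref{eq:GN}.

\begin{lem}\label{le:locGN}
Let $u\in H^1$ have mass $M$, and let $0<\alpha<M_Q$. If every ball of radius $s$ has mass at most $M_Q-\alpha/2$, then
\[
\|\nabla u\|_{L^2}^2\lesssim_\alpha E(u)_++Ms^{-2}.
\]
\end{lem}

\begin{proof}
Put $a=(1-\alpha/(2M_Q))^{2/d}<1$. Choose $\varphi\in C_c^\infty(B(0,1))$ with $0\le\varphi\le1$ and $\int\varphi^r>a\int\varphi^2$. Apply \eqref{eq:GN} to $\varphi((\cdot-y)/s)u$, and integrate in $y$. The cross term vanishes because $\int\varphi\nabla\varphi=0$. We get
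\[
\frac1r\|u\|_{L^r}^r\int\varphi^r\le\frac a2\Big(\|\nabla u\|_{L^2}^2\int\varphi^2+Ms^{-2}\int|\nabla\varphi|^2\Big).
\]
The claim follows from the definition of $E$.
\end{proof}

\begin{lem}\label{le:examples}
Under Assumption~\ref{as:reg}, each case of Remark~\ref{rm:examples} satisfies Assumption~\ref{as:sat}.
\end{lem}

\begin{proof}
If $\psi_n$ is bounded in $W^{1,\infty}$ and converges locally uniformly together with its gradient, then it converges in the sense that defines $\mathcal V$.

In the first case, take $\mathcal K=\{e_1,\dots,e_d,\gamma\}$. This set generates a dense subgroup by Kronecker's theorem, and $\gamma\cdot e_j\ne0$ for all $j$.

In the third case, multiplication is continuous from $H^s\times H^1$ to $H^1$. So $\mathcal V$ contains all real test functions. By cutting off at large radii, it contains all sines and cosines.

In the second case, write
\[
\sum_kV_k(x)V_k(y)=\mathcal C(x-y)=\int e^{i\xi\cdot(x-y)}\nu({\rm d}\xi),
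\]
with $\nu$ a finite symmetric measure. The sums $\sum a_kV_k$ with $a\in\ell^2$ converge in $W^{1,\infty}$. They form the reproducing kernel space of $\mathcal C$, which consists of the real functions $\int e^{i\xi\cdot x}g(\xi)\nu({\rm d}\xi)$ with $g\in L^2(\nu)$. Average $\cos(\xi\cdot x)$ and $\sin(\xi\cdot x)$ with respect to $\nu$ over shrinking balls. This shows that they belong to $\mathcal V$ for $\xi\in\mathcal K:=\operatorname{supp}\nu\setminus\{0\}$.

If $\mathcal K$ did not generate a dense subgroup, there would be $a\ne0$ with $a\cdot\mathcal K\subset2\pi\Z$. Then $\mathcal C(na)=\mathcal C(0)>0$ for all $n$. If $\mathcal K$ split into two orthogonal parts, $\nu$ would charge a hyperplane $a^\perp$. Then $\frac1T\int_0^T\mathcal C(ta)\dd t\to\nu(a^\perp)>0$. Both conclusions contradict the decay of $\mathcal C$.
\end{proof}

\end{document}
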